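\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\prob}{\mathbb{P}}

\title{A note on the hard-edge correction of the LUE:\\ a proof by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Laguerre unitary ensemble (LUE) of order $n$ with parameter $a>-1$, the
law of the smallest eigenvalue differs from its hard-edge limit by an $n^{-1}$
term that is given by the limit density. This was conjectured by Edelman,
Guionnet and P\'ech\'e and proved by Bornemann and by Perret and Schehr. We
reduce it to the fact that a matrix and its transpose have the same determinant.
A telescoping sum turns the Laguerre kernel, up to a scalar factor and a
conjugation, into a power series in $h=1/(n+a/2)$ that is transposed when $h$
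changes sign. The Fredholm determinant of this series thus has no term linear
in $h$. The proof needs neither the Christoffel--Darboux formula nor any
asymptotics of Laguerre polynomials, and no correction to the kernel is
computed. We also relate the argument to the known kernel expansions.
\end{abstract}

\section{Introduction}

Fix $a>-1$. The eigenvalues of the LUE of order $n$ form a determinantal process
on $(0,\infty)$ whose kernel is built from the Laguerre polynomials $L_k^a$,
\[
K_n^a(x,y)=(xy)^{a/2}e^{-(x+y)/2}\sum_{k=0}^{n-1}
\frac{k!}{\Gamma(k+a+1)}\,L_k^a(x)L_k^a(y).
\]
In particular $\prob(\lambda_{\min}\ge t)=\det(I-K_n^a|_{L^2(0,t)})$; see
\cite[Chapter~9]{ForrBook}. Here and below, a Fredholm determinant is given by
its series
\begin{equation}\label{eq:fredholm}
\det\bigl(I-K|_{L^2(0,t)}\bigr)=\sum_{m=0}^\infty\frac{(-1)^m}{m!}
\int_{(0,t)^m}\det\bigl[K(x_p,x_q)\bigr]_{p,q=1}^m\,dx_1\cdots dx_m .
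\end{equation}
The hard edge is described by the Bessel kernel, which has the two standard
forms \cite[Section~2]{TW}
\begin{equation}\label{eq:bessel}
\begin{split}
K_\infty^a(x,y)
&=\frac{J_a(\sqrt x)\sqrt y\,J_a'(\sqrt y)-\sqrt x\,J_a'(\sqrt x)J_a(\sqrt y)}{2(x-y)}\\
&=\frac14\int_0^1J_a(\sqrt{\tau x})\,J_a(\sqrt{\tau y})\,d\tau .
\end{split}
\end{equation}
We write
\[
F_n^a(s)=\prob\Bigl(\lambda_{\min}\ge\frac{s}{4n}\Bigr),\qquad
F_\infty^a(s)=\det\bigl(I-K_\infty^a|_{L^2(0,s)}\bigr),\qquad
f_\infty^a=\frac{d}{ds}F_\infty^a .
\]
Forrester \cite{Forr93} found that $F_n^a\to F_\infty^a$ as $n\to\infty$.
Edelman, Guionnet and P\'ech\'e \cite{EGP} conjectured the sharper statement
\begin{equation}\label{eq:main}
F_n^a(s)=F_\infty^a(s)+\frac{a}{2n}\,s f_\infty^a(s)+O(n^{-2}),
\end{equation}
and Bornemann \cite{Bor} obtained it from the second-order rate
\begin{equation}\label{eq:rate}
F_n^a\Bigl(\Bigl(1-\frac{a}{2n}\Bigr)s\Bigr)=F_\infty^a(s)+O(n^{-2}).
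\end{equation}

We will prove that \emph{\eqref{eq:main} and \eqref{eq:rate} hold for every real
$a>-1$, uniformly for $s$ in bounded subsets of $(0,\infty)$.} The only facts
about special functions that enter are Rodrigues' formula, the power series of
$J_a$ and Stirling's formula for a ratio of gamma functions. The limit
$F_n^a\to F_\infty^a$ and the smoothness of $F_\infty^a$ are not assumed.

\begin{rem}
The proof in \cite{Bor} inserts a two-term Mehler--Heine expansion into the
Christoffel--Darboux formula and collects the terms of order $n^{-1}$, a
calculation checked there by computer algebra. Perret and Schehr \cite{PS} use
Painlev\'e equations. Extensions to other ensembles and to higher orders are
given in \cite{HHN,FT,FL,LMZ}; the variable $N=n+a/2$ used below is that of
Forrester and Trinh \cite{FT}.

The shortest earlier explanation that we know for the absence of an $N^{-1}$
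term is due to Forrester, Rahman and Shen \cite{FRS} (see also the account in
\cite[Section~1.2]{FS}). They express the Christoffel--Darboux quotient by
hypergeometric polynomials and show, by Kummer's transformation, that the scaled
kernel is even in $N$. The idea of arguing by parity in $N$ is theirs. To reach
\eqref{eq:main} along that route, one must still show that the quotient has an
expansion whose remainder is uniform across the diagonal and down to the origin,
and then pass to determinants. We obtain the parity directly for the
determinant, from a form of the kernel that is not itself even. This form is a
convergent power series with the Bessel kernel as its constant term. So there
is no singularity to remove, no transformation formula to apply, and no
asymptotic expansion of the kernel to justify.
\end{rem}

\section{A proof by transposition}

Throughout, let
\[
N=n+\frac a2,\qquad
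\gamma_n=\frac{\Gamma(n+a+1)}{\Gamma(n)\,N^{a+1}},\qquad
c_j=\frac{(-1)^j}{j!\,\Gamma(a+j+1)},
\]
so that $\sum_{j\ge0}c_jx^j=x^{-a/2}J_a(2\sqrt x)$. As usual, $1/\Gamma$
vanishes at $0,-1,-2,\dots$.

\paragraph{The kernel.}
Rodrigues' formula \cite[(5.1.5)]{Szego} reads
$k!\,x^ae^{-x}L_k^a(x)=(d/dx)^k(x^{k+a}e^{-x})$. Evaluating the derivative once
by Leibniz' rule, and once term by term in the exponential series, gives
\begin{equation}\label{eq:series}
L_k^a(x)=\sum_{i\ge0}c_i\,\frac{\Gamma(k+a+1)}{\Gamma(k-i+1)}\,x^i,\qquad
e^{-y}L_k^a(y)=\sum_{j\ge0}c_j\,\frac{\Gamma(k+a+j+1)}{k!}\,y^j .
\end{equation}
We use the first series for $x$ and the second for $y$ in the definition of
$K_n^a$. The sum over $k$ then telescopes: for
$T_k=\Gamma(k+a+j+1)/\Gamma(k-i)$ we have $T_0=0$ and
\[
T_{k+1}-T_k=(a+i+j+1)\,\frac{\Gamma(k+a+j+1)}{\Gamma(k-i+1)} .
\]
Hence
\begin{equation}\label{eq:double}
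K_n^a(x,y)=(xy)^{a/2}e^{(y-x)/2}\sum_{i,j\ge0}
\frac{c_ic_j\,x^iy^j}{a+i+j+1}\cdot\frac{\Gamma(n+a+j+1)}{\Gamma(n-i)} .
\end{equation}
Now $n-l$ and $n+a+l$ are mirror images of each other about $N$, so
\[
\frac{\Gamma(n+a+j+1)}{\Gamma(n-i)}
=\frac{\Gamma(n+a+1)}{\Gamma(n)}
\prod_{l=1}^{i}\Bigl(N-l-\frac a2\Bigr)\prod_{l=1}^{j}\Bigl(N+l+\frac a2\Bigr).
\]
This suggests defining, for a free complex parameter $h$,
\[
G_h(x,y)=\sum_{i,j\ge0}\frac{b_i(-h)\,b_j(h)}{a+i+j+1}\,x^iy^j,\qquad
b_j(h)=c_j\prod_{l=1}^{j}\Bigl(1+\Bigl(l+\frac a2\Bigr)h\Bigr).
\]
For $|h|\le R$ we have $|b_j(h)|\le|b_j(R)|$, and $b_{j+1}(R)/b_j(R)\to0$ as
$j\to\infty$. Therefore $G_h(x,y)$ is an entire function of $(h,x,y)$. In this
notation \eqref{eq:double} becomes
\begin{equation}\label{eq:exact}
hK_n^a(hx,hy)=\gamma_n\,(xy)^{a/2}e^{h(y-x)/2}\,G_h(x,y)\qquad(h=1/N).
\end{equation}
At $h=0$, integrating the series of $J_a$ term by term in \eqref{eq:bessel}
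gives
\begin{equation}\label{eq:zero}
4K_\infty^a(4x,4y)=(xy)^{a/2}\,G_0(x,y).
\end{equation}
The point of the construction is visible in the definition of $G_h$:
\emph{changing the sign of $h$ transposes the kernel,}
\begin{equation}\label{eq:transpose}
G_{-h}(x,y)=G_h(y,x).
\end{equation}

\paragraph{The determinant.}
Consider
\[
D(z,u,h)=\sum_{m=0}^\infty\frac{(-z)^m}{m!}\int_{(0,1)^m}
\det\bigl[G_h(ux_p,ux_q)\bigr]_{p,q=1}^m\,\prod_{p=1}^m x_p^a\,dx_p .
\]
For $(z,u,h)$ in a compact subset of $\mathbb C^3$, the matrix entries are
bounded by some $M$. By Hadamard's inequality, the $m$th term is then at most
$(|z|M/(a+1))^m\,m^{m/2}/m!$ in modulus. So $D$ is entire, and by
\eqref{eq:transpose} it is \emph{even in $h$}.

Insert \eqref{eq:exact} and \eqref{eq:zero} into the series \eqref{eq:fredholm}
and rescale the interval of integration to $(0,1)$. The factors $e^{h(y-x)/2}$
cancel from every determinant, and the factors $(xy)^{a/2}$ produce the weights
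$x_p^a$. For $u>0$, this leaves the exact formulas
\begin{equation}\label{eq:D}
\prob\Bigl(\lambda_{\min}\ge\frac uN\Bigr)=D\bigl(\gamma_nu^{a+1},u,1/N\bigr),
\qquad F_\infty^a(4u)=D\bigl(u^{a+1},u,0\bigr).
\end{equation}

\paragraph{The expansion.}
Stirling's formula gives \cite[(6.1.47)]{AS}, for fixed $\alpha$ and $\beta$,
\[
\frac{\Gamma(N+\alpha)}{\Gamma(N+\beta)}
=N^{\alpha-\beta}\Bigl(1+\frac{(\alpha-\beta)(\alpha+\beta-1)}{2N}+O(N^{-2})\Bigr).
\]
With $\alpha=1+a/2$ and $\beta=-a/2$, we get $\gamma_n=1+O(n^{-2})$. Since $D$
is entire and has no term linear in $h$, the two expressions in \eqref{eq:D}
differ by $O(n^{-2})$, uniformly for bounded $u$. For $u=Ns/(4n)$, this says
that, uniformly for bounded $s$,
\begin{equation}\label{eq:shift}
F_n^a(s)=F_\infty^a\Bigl(\Bigl(1+\frac a{2n}\Bigr)s\Bigr)+O(n^{-2}).
\end{equation}
By \eqref{eq:D}, the function
$\rho\mapsto F_\infty^a(\rho s)=D\bigl(\rho^{a+1}(s/4)^{a+1},\rho s/4,0\bigr)$
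is smooth near $\rho=1$, and its first two derivatives there are bounded
uniformly for bounded $s$. Taylor's formula at $\rho=1$ thus turns
\eqref{eq:shift} into \eqref{eq:main}. Replacing $s$ by $(1-a/(2n))s$ in
\eqref{eq:shift} leads to $\rho=1-a^2/(4n^2)$, which gives \eqref{eq:rate}.
The proof is complete.\qed

\begin{rem}
The representation \eqref{eq:double} is not new. Double series of this kind
appear in Borodin's work on biorthogonal ensembles \cite{Borodin}, and the
equivalent integral form in Section~3 is a special case of formulas of Kuijlaars
and Zhang \cite{KZ} and of Kieburg and K\"osters \cite{KK}. Forrester and Li
\cite{FL} used such formulas to calculate $n^{-1}$ corrections, including that
of the LUE kernel. What we add is that \eqref{eq:transpose} makes this
calculation unnecessary for the LUE. The weight $x^a\,dx$, which handles
$-1<a<0$, and the concluding Taylor step are taken from \cite{Bor}. The two
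series in \eqref{eq:series} are Kummer transforms of one another, which is the
link to \cite{FRS}.
\end{rem}

\section{Relation to the kernel expansions}

Nothing in this section is needed for the proof. With
$v_h(x)=\sum_{j\ge0}b_j(h)x^j$, the definition of $G_h$ can be written as
\[
G_h(x,y)=\int_0^1v_{-h}(\tau x)\,v_h(\tau y)\,\tau^a\,d\tau .
\]
Thus $D(z,u,h)=\det(I-zV_{-h}V_h)$, where $V_h$ acts on $L^2((0,1),x^a\,dx)$
with kernel $v_h(uxy)$. At $h=0$, this is the representation \eqref{eq:bessel}
of the Bessel kernel as a square, familiar from the work of Tracy and Widom
\cite{TW}. At finite $n$, the two factors move away from $V_0$ in opposite
directions, and the evenness of $D$ is the identity $\det(I-AB)=\det(I-BA)$.

The expansion of the symmetric kernel follows as well. Let $h=1/N$ and
$S_n(x,y)=(xy)^{-a/2}hK_n^a(hx,hy)$. Multiply \eqref{eq:exact} by
$(xy)^{-a/2}e^{h(x-y)/2}$ and add the same equation with $x$ and $y$
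interchanged. Because $S_n$ is symmetric, \eqref{eq:transpose} gives
\[
\cosh\Bigl(\frac{h(x-y)}2\Bigr)\,S_n(x,y)
=\gamma_n\,\frac{G_h(x,y)+G_{-h}(x,y)}2 .
\]
This exhibits the parity found in \cite{FRS}, and it shows that
$S_n=G_0+O(n^{-2})$, uniformly for bounded complex $x$ and $y$. Now fix a real
number $c$ and put
\[
\theta=\frac1{4n}\Bigl(1-\frac{a+c}{2n}\Bigr),\qquad
\rho=4N\theta=1-\frac c{2n}+O(n^{-2}).
\]
By \eqref{eq:zero} and \eqref{eq:bessel}, with the same uniformity,
\begin{align*}
(xy)^{-a/2}\,\theta K_n^a(\theta x,\theta y)
&=\frac{(xy)^{-a/2}}4\int_0^\rho J_a(\sqrt{\tau x})\,J_a(\sqrt{\tau y})\,d\tau+O(n^{-2})\\
&=(xy)^{-a/2}\Bigl(K_\infty^a(x,y)-\frac c{8n}\,J_a(\sqrt x)\,J_a(\sqrt y)\Bigr)+O(n^{-2}).
\end{align*}
This is the kernel expansion on which the proof in \cite{Bor} rests. Its
rank-one term, which \cite[Section~3]{Bor} connects with the Tracy--Widom
formula for the logarithmic derivative of $F_\infty^a$, is simply the value of
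the integrand at the upper endpoint.

\end{document}
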